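\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ee}{\mathbf e}
\newcommand{\HD}{\dim_H}
\newcommand{\spr}{\operatorname{spr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Exact summation of dimension expansions]{Divergence and exact summation of dimension expansions for perturbed conformal iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Das, Fishman, Simmons and Urba\'nski extended Hensley's formula for the Hausdorff dimension of the set of continued fractions with partial quotients $\leq N$ to an asymptotic expansion of all orders. We prove that this expansion diverges for every $N$, that for large $N$ its Borel sum is exactly the dimension, and that stopping it after about $2\pi N$ terms leaves an error asymptotic in modulus to $1728\pi^{-5}N^{-5/2}e^{-2\pi N}$. We also evaluate its first five orders in terms of the Riemann zeta function. These results rest on a sharper form of the perturbation formula of those authors for conformal iterated function systems. It yields exponentially accurate and exactly summable expansions for a general class of truncations, and for Good's sets with partial quotients $\geq N$.
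\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Restricting the digits of a continued fraction is one of the oldest ways of producing a set of fractional dimension. For a single set of digits the dimension can now be computed rigorously to hundreds of decimal places \cite{PV,DeLeo}. Its dependence on the set of digits is a different problem, whose history begins with Jarn\'ik's work on badly approximable numbers. We first describe our results for the two classical families. The general theorems behind them are stated in Section \ref{secmain}.

Write $F_{\leq N}$ for the set of irrationals in $[0,1]$ having no partial quotient larger than $N$. Jarn\'ik \cite{Jarnik} proved that $\HD(F_{\leq N})\to1$, Kurzweil \cite{Kurzweil} showed that the defect has order $1/N$, and Hensley \cite{Hensley} obtained
\[
\HD(F_{\leq N})=1-\frac{6}{\pi^2N}-\frac{72\log N}{\pi^4N^2}+O\Big(\frac1{N^2}\Big).
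\]
The strongest result known to us is due to Das, Fishman, Simmons and Urba\'nski \cite[Theorem 1.1]{DFSU}. It provides polynomials $P_n(\lambda)=\sum_{j<n}c_{n,j}\lambda^j$ such that for each \emph{fixed} $p$,
\begin{equation}\label{old}
R_p(N):=\HD(F_{\leq N})-1-\sum_{n=1}^{p-1}\frac{P_n(\log N)}{N^n}=O_p\Big(\frac{\log^{p-1}N}{N^p}\Big).
\end{equation}
This does not say whether the series converges, how accurate it can be made for a given $N$, or whether it determines the dimension. Our first theorem answers these three questions. We say that $\sum a_nN^{-n}$ has \emph{Borel sum} $A$ if $B(\xi)=\sum a_n\xi^n/n!$ converges near $0$, continues analytically along $[0,\infty)$, and satisfies $A=N\int_0^\infty e^{-N\xi}B(\xi)\,d\xi$.

\begin{theorem}\label{thmleq}
Let $\kappa=13824/\pi^3$. There are absolute constants $C,N_0$ with the following properties.
\begin{itemize}
\item[(i)] For all $N\geq N_0$ and all $p\geq3$,
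\[
|R_p(N)|\leq C\frac{(p-3)!}{(2\pi N)^p}+\frac{(C\log N)^{p-1}}{N^p}.
\]
\item[(ii)] For fixed $\lambda\geq0$, as $n\to\infty$,
\[
P_n(\lambda)=-\kappa\frac{(n-3)!}{(2\pi)^n}\Big(\sin\frac{\pi n}2+O_\lambda\Big(\frac{\log n}n\Big)\Big).
\]
In particular, $\sum_nP_n(\log N)N^{-n}$ diverges for every $N\geq1$.
\item[(iii)] If $N\to\infty$ and $p/(2\pi N)\to\rho\in(0,\infty)$, then
\[
R_p(N)\sim-\kappa\frac{(p-3)!}{(2\pi N)^p}\cdot\frac{\rho\cos(\pi p/2)+\sin(\pi p/2)}{1+\rho^2}.
\]
In particular, for $p=\lfloor2\pi N\rfloor$,
\[
|R_p(N)|\sim\frac{1728}{\pi^5}N^{-5/2}e^{-2\pi N}.
\]
\item[(iv)] For $N\geq N_0$, the Borel sum of $1+\sum_{n\geq1}P_n(\log N)N^{-n}$ is exactly $\HD(F_{\leq N})$.
\end{itemize}
\end{theorem}

The leading coefficients $c_{n,n-1}$ were evaluated in \cite{DFSU}. The next one, $c_{2,0}$, was expressed there through four values of an operator series, which did not appear to have closed forms. The combination that occurs does have one, as do all the coefficients through order five.

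\begin{theorem}\label{thmclosed}
Put $M=N+3/2$ and
\begin{align*}
\Phi_N(s)={}&\frac{\zeta(2s)}{2\zeta(2s-1)}+\frac{M^{1-2s}}{2s-1}+\Big(\frac s{12}+\frac{s\,\zeta(2s+1)}{3\zeta(2s-1)}\Big)M^{-2s-1}\\
&+\frac{M^{-2s-3}}{80}-\frac{M^{-4s}}2+2M^{-4s-1}.
\end{align*}
For large $N$ the function $\Phi_N$ has a unique zero $s_N$ in $[1-1/N,1]$, and
\[
\HD(F_{\leq N})=s_N+O(N^{-6}).
\]
Every $c_{n,j}$ with $n\leq5$ is a polynomial over $\Q$ in $1/\zeta(2)$, the Stieltjes constants, and the numbers $\zeta^{(k)}(2),\zeta^{(k)}(3)$, $k\geq0$. In particular, if $\gamma_E$ is Euler's constant, then
\[
c_{2,0}=\frac9{\pi^2}-\frac{72}{\pi^4}\Big(1-\gamma_E+\frac{\zeta'(2)}{\zeta(2)}\Big)=1.0206\ldots
\]
\end{theorem}

The second family consists of the sets $F_{\geq N}$ of irrationals with no partial quotient smaller than $N$. Good \cite{Good} proved that $\HD(F_{\geq N})\to1/2$, Jaerisch and Kesseb\"ohmer \cite{JK} found the rate, and \cite[Theorem 1.2]{DFSU} gives an expansion with error $O_p(N^{-p}\log\log N/\log N)$.

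\begin{theorem}\label{thmgeq}
Let $\lambda=\log N$, and let $\sigma_0>0$ solve $\sigma_0e^{\sigma_0\lambda}=1$. There are rational functions $Q_1,Q_2,\ldots\in\Q(x,y)$ and constants $C,N_0$ such that, with $\sigma_n=Q_n(\lambda,\sigma_0)$, for all $N\geq N_0$ and all $p\geq1$,
\[
\Big|2\HD(F_{\geq N})-1-\sum_{n=0}^{p-1}\frac{\sigma_n}{N^n}\Big|\leq C\,\frac{\log\log N}{\log^2N}\cdot\frac{\Gamma(p+\sigma_0)}{(2\pi N)^p}.
\]
For $p=\lfloor2\pi N\rfloor$ the right side is $O(e^{-2\pi N}/(\sqrt N\log N))$. For every $N\geq N_0$ the series $\sum\sigma_nN^{-n}$ diverges, and its Borel sum is $2\HD(F_{\geq N})-1$.
\end{theorem}

The proofs treat $t=1/N$ as a complex variable. The equation for the dimension has one version to the right of the imaginary axis and another to the left. On the axis their solutions differ by an exponentially small amount, and this difference governs both the coefficients and the remainders. For $F_{\leq N}$ its expected leading term vanishes to second order. We compute the first surviving term from the arithmetic of the Gauss system.

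Several of the tools are borrowed. The class of systems, the moments $\eta_k$ and the rank-one operator $h\nu$ come from \cite{DFSU}. The reduction in Section \ref{secoperator} is the Schur complement or Grushin method \cite{SZ}. Lemma \ref{lemCH} is a quantitative form of the Cauchy--Heine argument behind the Ramis--Sibuya theorem \cite{Balser}. Reading the resolvent of the Gauss operator as a Dirichlet series over the rationals is standard in the analysis of Euclid's algorithm \cite{FV}. For expansions of finite order in neighbouring problems see Tanaka \cite{Tanaka}, and also Soares \cite{Soares}, where Stieltjes constants appear in the dimensions associated with Hecke groups.

\medskip
\noindent{\bf Outline for the sequel.} Section \ref{secoperator} contains the linear algebra and Section \ref{secPACIFS} recalls the setting. The two general theorems are stated in Section \ref{secmain} and proved in Sections \ref{secproof1} and \ref{secproof2}, with the complex analysis collected in Section \ref{sectails}. Theorems \ref{thmleq} and \ref{thmgeq} are proved in Section \ref{secgauss}, and Section \ref{secopen} lists some questions left open. Theorem \ref{thmclosed} is proved in Appendix \ref{app}.

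\medskip
\noindent{\bf Conventions.} $A\lesssim B$ means $A=O(B)$, and $A\asymp B$ means $A\lesssim B\lesssim A$. Complex powers take their principal values, $\ee(x)=e^{2\pi ix}$, and $\zeta(s,x)=\sum_{n\geq0}(n+x)^{-s}$. Spectral radius is denoted by $\spr$. For a vector $h$ and a functional $\nu$, the symbol $h\nu$ stands for the operator $f\mapsto(\nu f)h$.

\section{An abstract fixed point criterion}\label{secoperator}

Let $L$ be a bounded operator on a complex Banach space $\BB$, and let $h\in\BB$ and $\nu\in\BB^*$. Call $(L,h,\nu)$ \emph{nondegenerate} if the following inverse exists on $\BB\oplus\C$:
\begin{equation}\label{border}
\begin{pmatrix}I-L&h\\ \nu&0\end{pmatrix}^{-1}=:\begin{pmatrix}G&\phi\\ \psi&-\omega\end{pmatrix}.
\end{equation}
Multiplying out in both orders gives
\begin{equation}\label{blocks}
\begin{aligned}
(I-L)G&=I-h\psi,&(I-L)\phi&=\omega h,&\nu G&=0,&\nu\phi&=1,\\
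G(I-L)&=I-\phi\nu,&\psi(I-L)&=\omega\nu,&Gh&=0,&\psi h&=1.
\end{aligned}
\end{equation}
Call an operator $\Delta$ \emph{admissible} if $\|G\Delta\|<1$ and $\|\Delta G\|<1$, and in that case put
\[
\Psi(\Delta)=\psi\Delta(I-G\Delta)^{-1}\phi.
\]

\begin{proposition}\label{propop}
Let $(L,h,\nu)$ be nondegenerate and let $\Delta,\Delta'$ be admissible.
\begin{itemize}
\item[(a)] $L+\Delta$ has a nonzero fixed point if and only if $\omega=\Psi(\Delta)$.
\item[(b)] For every $c\in\C$, the operator $\Delta+ch\nu$ is admissible and $\Psi(\Delta+ch\nu)=\Psi(\Delta)+c$.
\item[(c)] $\Psi(\Delta)-\Psi(\Delta')=\psi(I-\Delta G)^{-1}(\Delta-\Delta')(I-G\Delta')^{-1}\phi$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $f_0=(I-G\Delta)^{-1}\phi$. Then $f_0=\phi+G\Delta f_0$, so \eqref{blocks} gives
\[
\nu f_0=1,\qquad(I-L-\Delta)f_0=(\omega-\Psi(\Delta))h.
\]
If $(I-L)f=\Delta f$, then applying $G$ shows that $f=(\nu f)f_0$. This proves (a). Adding $ch\nu$ to $\Delta$ changes neither $G\Delta$ nor $\Delta G$, and $\psi h\nu f_0=1$, which proves (b). For (c), use $\Delta(I-G\Delta)^{-1}=(I-\Delta G)^{-1}\Delta$ together with $\Delta(I-G\Delta')-(I-\Delta G)\Delta'=\Delta-\Delta'$.
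\end{proof}

\begin{lemma}\label{lemnondeg}
\textup{(a)} If $R=(I-L)^{-1}$ exists and $Z=\nu Rh\neq0$, then $(L,h,\nu)$ is nondegenerate, with
\[
\omega=1/Z,\qquad\phi=Rh/Z,\qquad\psi=\nu R/Z,\qquad G=R-Z\phi\psi.
\]
\textup{(b)} If $L^n$ converges in norm to a rank-one projection $g\mu/(\mu g)$ with $\nu g=\mu h=1$, then $(L,h,\nu)$ is nondegenerate, with $\omega=0$, $\phi=g$ and $\psi=\mu$. Moreover, any operator sufficiently close to $L$ that has a nonzero fixed point has spectral radius $1$.
\end{lemma}

\begin{proof}
Part (a) is checked by multiplication. In (b), the number $1$ is a simple eigenvalue of $L$ and the rest of the spectrum lies in a disc about $0$ of radius less than $1$. So $I-L$ has kernel $\C g$ and range $\ker\mu$. The system $(I-L)f+ch=k$, $\nu f=d$ therefore has exactly one solution: the first equation forces $c=\mu k$ and determines $f$ modulo $g$, and the second removes the ambiguity. This gives the first assertion. The spectrum of a nearby operator consists of one simple eigenvalue near $1$ and a subset of the open unit disc \cite[IV, \S3.4]{Kato}, which gives the second.
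\end{proof}

\section{Point-accumulating systems}\label{secPACIFS}

We use the setting of \cite[\S3]{DFSU}. Let $U,V\subset\R$ be bounded open neighbourhoods of $0$, with $V$ connected. Let $(b,x)\mapsto u_b(x)$ be a real-analytic map from $U\times V$ into a compact subset of $V$. We assume that the maps $u_b$ contract uniformly (possibly after a conjugacy), that $u_0\equiv0$, and that
\[
|u_b'(x)|=|b|^qe^{v(b,x)}
\]
with $q>0$ and $v$ bounded and real-analytic. An \emph{alphabet} is a set $S\subset U\setminus\{0\}$ that accumulates at most at $0$. The family $(u_b)_{b\in S}$ is a \emph{point-accumulating conformal iterated function system}, and its limit set is denoted by $\Lambda_S$.

Given $S$, choose complex neighbourhoods $U_\C$ of $S\cup\{0\}$ and $V_\C$ of $\overline{\Lambda_S}\cup\{0\}$ to which $u$ and $v$ extend as in \cite[\S3]{DFSU}. We take them symmetric about $\R$. They also serve for all alphabets that differ from $S$ only near $0$. Let $\BB$ be the space of bounded holomorphic functions on $V_\C$ with the supremum norm, and define
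\[
K(s,b)f=e^{sv(b,\cdot)}\,f\circ u_b,\qquad L_{S,s}=\sum_{b\in S}|b|^{qs}K(s,b).
\]
The operator $K(s,b)=\sum_kK_k(s)b^k$ is holomorphic in $(s,b)$ for small $b$, and
\[
K_0(s)=h_s\nu,\qquad\text{where }h_s=e^{sv(0,\cdot)},\quad\nu f=f(0).
\]
Let $\Theta_S$ be the abscissa of convergence of $\sum_{b\in S}|b|^{qs}$, so that $L_{S,s}$ is holomorphic for $\Re s>\Theta_S$. For real $s$ the pressure is $P(S,s)=\log\spr(L_{S,s})$, or $+\infty$ if that series diverges. Put $\delta_S=\inf\{s:P(S,s)\leq0\}$. The alphabet is \emph{regular} if $P(S,\delta_S)=0$, and \emph{strongly regular} if $\delta_S>\Theta_S$. We quote the following facts from \cite[\S3]{DFSU} and \cite{MU}.

\begin{itemize}
\item[(P1)] For $S\neq\emptyset$ the pressure is continuous and strictly decreasing on $(\Theta_S,\infty)$. For bounded $s$ we have $e^{P(S,s)}\asymp\sum_{b\in S}|b|^{qs}$, uniformly in $S$.
\item[(P2)] If $S$ is regular and $\delta=\delta_S$, then $L_{S,\delta}^n\to g\mu/(\mu g)$ in norm, for a positive function $g$ and a positive measure $\mu$, which we normalize by $\nu g=\mu h_\delta=1$. If $S$ is strongly regular, then $\chi:=-\mu\,(\partial_sL_{S,s})|_{s=\delta}\,g>0$.
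\item[(P3)] Under the open set condition, $\HD(\Lambda_S)=\delta_S=\sup\{\delta_F:F\subset S\text{ finite}\}$.
\end{itemize}

\subsection*{Example: the Gauss system} Take $u_b(x)=b/(1+bx)$, $q=2$ and $S\subset\{1/n:n\geq1\}$. Then
\[
K(s,b)f(x)=(1+bx)^{-2s}f\Big(\frac b{1+bx}\Big),\qquad h_s=\one,
\]
and the open set condition holds. Here we use Mayer's disc $V_\C=\{|x-1|<3/2\}$; see \cite{Mayer}. For the full alphabet, $\delta_S=1$, $g(x)=1/(1+x)$, $\mu$ is Lebesgue measure on $[0,1]$, and $\chi=\zeta(2)$.

\section{Statement of the general results}\label{secmain}

For alphabets $S,S'$ put
\[
\eta=\sup_{b\in S\triangle S'}|b|,\qquad\eta_k(s)=\sum_{b\in S'}|b|^{qs}b^k-\sum_{b\in S}|b|^{qs}b^k,\qquad Z(s)=\sum_{n\geq0}\nu L_{S,s}^nh_s.
\]
When $(L_{S,s},h_s,\nu)$ is nondegenerate, we write $G_s,\phi_s,\psi_s,\omega(s),\Psi_s$ for the objects of Section \ref{secoperator}. They depend on $S$ and not on $S'$.

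\begin{theorem}\label{thmA}
Let $S$ be an alphabet, and let $s_0\leq s_1$ be real numbers with $s_0\geq\delta_S$ and $s_0>\Theta_S$. Then $(L_{S,s},h_s,\nu)$ is nondegenerate on a complex neighbourhood $\mathcal W$ of $[s_0,s_1]$. The functions $G_s,\phi_s,\psi_s,\omega(s)$ are holomorphic there, and $\omega(s)=1/Z(s)$ for real $s>\delta_S$. There are $\epsilon,C>0$ such that for every regular $S'$ with $\eta\leq\epsilon$ and $s:=\delta_{S'}\in\mathcal W$,
\begin{equation}\label{mainformula}
\eta_0(s)=\omega(s)-\sum_{m\geq1}\ \sum_{k_1,\ldots,k_m\geq1}\eta_{k_1}(s)\cdots\eta_{k_m}(s)\;\psi_sK_{k_1}(s)G_sK_{k_2}(s)\cdots G_sK_{k_m}(s)\phi_s.
\end{equation}
The series converges absolutely, and its general term has modulus at most $(C\eta)^{k_1+\cdots+k_m}$.
\end{theorem}

\begin{remark}
For $s_0=s_1=\delta$ the hypotheses are those of the main theorem of \cite[\S4]{DFSU}. Its conclusion is the vanishing of a power series in $\delta_{S'}-\delta$, $\eta_0-\omega(\delta)$ and $\eta_1,\eta_2,\ldots$. Equation \eqref{mainformula} is linear in $\eta_0$, and it holds along a whole interval of dimensions. For instance, suppose that $S$ is empty or strongly regular and that $S,S'$ satisfy the open set condition. Take $[s_0,s_1]=[\max(\delta_S,0),1]$. By (P3), the condition $\delta_{S'}\in\mathcal W$ is then automatic for small $\eta$, so no assumption on $\delta_{S'}$ remains.
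\end{remark}

We next solve the equation when a tail is removed or added. Let $\mathbf b(x)=b_dx^d+\cdots$ be real-analytic near $0$, with $d\geq1$ and $b_d\neq0$. Put
\[
a=qd,\qquad\mathcal T_N=\{\mathbf b(1/n):n>N\}.
\]
Suppose that one of the following holds for large $N$:
\begin{align*}
&\mathcal T_N\subset S,&&S_N:=S\setminus\mathcal T_N,&&\varsigma:=-1;\\
&\mathcal T_N\cap S=\emptyset,&&S_N:=S\cup\mathcal T_N,&&\varsigma:=+1.
\end{align*}
This includes the polynomial sequences of partial quotients treated in \cite[\S9.1]{DFSU}, for which asymptotic expansions of each fixed order were obtained there.

\begin{theorem}\label{thmB}
Let $S$ be strongly regular, let $\delta=\delta_S$, and suppose that $a\delta>1$ (this is automatic if $\varsigma=-1$). There are constants $r,C,N_0$ and functions $\gamma_n(w,\ell)$, holomorphic for $|w|,|\ell|<r$, with the following property. For $N\geq N_0$ put $w=N^{1-a\delta}$ and $\ell=w\log N$. Then for all $p\geq1$,
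\[
\Big|\delta_{S_N}-\delta-w\sum_{n=0}^{p-1}\frac{\gamma_n(w,\ell)}{N^n}\Big|\leq Cw\frac{\Gamma(p+a\delta)}{(2\pi N)^p}.
\]
For $p=\lfloor2\pi N\rfloor$ the right side is $O(\sqrt Ne^{-2\pi N})$. Moreover, $(\delta_{S_N}-\delta)/w$ is exactly the Borel sum of $\sum_n\gamma_n(w,\ell)N^{-n}$.
\end{theorem}

\section{Proof of Theorem \ref{thmA}}\label{secproof1}

Let $s>\Theta_S$ be real. If $s>\delta_S$, then $\spr(L_{S,s})<1$ and $Z(s)\geq\nu h_s>0$, so Lemma \ref{lemnondeg}(a) applies. If $s=\delta_S$, then $S$ is strongly regular and Lemma \ref{lemnondeg}(b) applies. Invertibility is an open condition and inversion is holomorphic. So the blocks in \eqref{border} are holomorphic and bounded on a bounded neighbourhood $\mathcal W$ of $[s_0,s_1]$ whose closure lies in $\{\Re s>\Theta_S\}$.

Let $s=\delta_{S'}\in\mathcal W$. Since $P(S',s)=0$, fact (P1) gives $|\eta_k(s)|\lesssim\eta^k$. Cauchy's inequality gives $\|K_k(s)\|\lesssim r_0^{-k}$ for some $r_0>0$. Hence, for small $\eta$,
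\[
L_{S',s}-L_{S,s}=\eta_0(s)h_s\nu+\Delta_1,\qquad\Delta_1=\sum_{k\geq1}\eta_k(s)K_k(s)=O(\eta).
\]
By (P2), the operator $L_{S',s}$ has a nonzero fixed point. Proposition \ref{propop}(a),(b) therefore gives $\omega(s)=\eta_0(s)+\Psi_s(\Delta_1)$, and expanding the Neumann series gives \eqref{mainformula}. The bound on the general term follows from the bounds on $\eta_k$ and $K_k$. There are $2^{n-1}$ terms with $k_1+\cdots+k_m=n$, so the series converges absolutely when $2C\eta<1$. \qed

\medskip
We record a consequence of \eqref{blocks} for strongly regular $S$. Differentiating the identity $\omega(s)=\psi_s(I-L_{S,s})\phi_s$ at $\delta=\delta_S$, where $\phi_\delta=g$ and $\psi_\delta=\mu$ are fixed by $L_{S,\delta}$, we get
\begin{equation}\label{omegaprime}
\omega(\delta)=0,\qquad\omega'(\delta)=\chi.
\end{equation}

\section{Tail sums in the complex domain}\label{sectails}

With $\mathbf b$ as in Section \ref{secmain}, put
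\[
\widetilde K(s,x)=\Big(\frac{\operatorname{sgn}(b_d)\,\mathbf b(x)}{x^d}\Big)^{qs}K(s,\mathbf b(x)).
\]
This is holomorphic for small $x$, and $\widetilde K(s,0)=|b_d|^{qs}h_s\nu$. Let $\Sigma^\pm=\{t\neq0:|\arg(\pm t)|<3\pi/4\}$. For $\Re(as)>1$ and small $t\in\Sigma^\pm$ define
\begin{align*}
A^+(s,t)&=t\sum_{n\geq1}(1+nt)^{-as}\widetilde K\Big(s,\frac t{1+nt}\Big),\\
A^-(s,t)&=-t\sum_{n\leq0}(1+nt)^{-as}\widetilde K\Big(s,\frac t{1+nt}\Big).
\end{align*}
The first of these interpolates the tails:
\begin{equation}\label{interp}
L_{\mathcal T_N,s}=N^{1-as}A^+(s,1/N).
\end{equation}

\begin{lemma}\label{lemtail}
The functions $A^\pm$ are holomorphic. Uniformly for $s$ in any bounded subset of $\{\Re(as)>1\}$ and for small $t$, the following hold.
\begin{itemize}
\item[(a)] $A^\pm(s,t)=\dfrac{|b_d|^{qs}}{as-1}h_s\nu+O(|t|)$.
\item[(b)] There is a bounded holomorphic family of operators $\Pi_1(s)$ such that for $z=1/t$ on the positive imaginary axis,
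\[
A^+(s,t)-A^-(s,t)=z^{as-1}\big(e^{-2\pi/|t|}\Pi_1(s)+O(e^{-4\pi/|t|})\big).
\]
The same holds on the negative imaginary axis, with another such family.
\end{itemize}
\end{lemma}

\begin{proof}
If $t\in\Sigma^\pm$ and $\pm y\geq0$, then $1+yt\notin(-\infty,0]$ and $|1+yt|\asymp1+|yt|$. So the series converge locally uniformly. Replacing each $\widetilde K(s,\cdot)$ by $\widetilde K(s,0)$ changes them by
\[
O\Big(|t|^2\sum_{n\geq0}(1+n|t|)^{-2}\Big)=O(|t|).
\]
The remaining scalar sums are Riemann sums for $t\int_0^{\pm\infty}(1+yt)^{-as}\,dy=1/(as-1)$. The error is at most the total variation of $y\mapsto t(1+yt)^{-as}$, which is $O(|t|)$. This proves (a).

For large $\Im z$ consider the $1$-periodic holomorphic function
\[
\Pi(s,z)=\sum_{n\in\Z}(z+n)^{-as}\widetilde K\Big(s,\frac1{z+n}\Big).
\]
If also $|\Re z|\leq1/2$, then $t=1/z\in\Sigma^+\cap\Sigma^-$ and $A^+-A^-=z^{as-1}\Pi(s,z)$. By (a) we have $\Pi(s,z)=O(1/|z|)$ in this half-strip. Hence $\Pi$ is a uniformly bounded holomorphic function of $\ee(z)$ in a disc about $0$, and it vanishes at the centre. Let $\Pi_1(s)$ be its linear Taylor coefficient. This gives (b). In the lower half-plane one uses $\ee(-z)$ instead.
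\end{proof}

\begin{lemma}\label{lemCH}
Let $F^\pm$ be holomorphic on $\Sigma^\pm\cap\{|t|<2r\}$ and bounded there by $M_1$. Suppose that, for some $\alpha\in\R$, the difference $J=F^+-F^-$ satisfies
\[
|J(iy)|\leq M_2|y|^{-\alpha}e^{-2\pi/|y|}\qquad(y\in\R,\ 0<|y|\leq r).
\]
Then there are numbers $a_n$ such that for $0<t\leq r/2$ and all $n,p\geq0$,
\begin{align}
a_n&=-\frac1{2\pi}\int_{-r}^r\frac{J(iy)}{(iy)^{n+1}}\,dy+O(M_1r^{-n}),\label{CHcoef}\\
F^+(t)-\sum_{n<p}a_nt^n&=-\frac{t^p}{2\pi}\int_{-r}^r\frac{J(iy)\,dy}{(iy)^p(iy-t)}+O(M_1(t/r)^p),\label{CHrem}
\end{align}
with absolute implied constants. If $p+\alpha>0$, then the first term on the right of \eqref{CHrem} has modulus at most
\begin{equation}\label{CHbound}
M_2\,t^p\,\Gamma(p+\alpha)/(2\pi)^{p+\alpha}.
\end{equation}
For $N\geq2/r$, the Borel sum of $\sum a_nN^{-n}$ is $F^+(1/N)$. If $F^\pm$ depend holomorphically on parameters, with uniform bounds, then so do the $a_n$.
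\end{lemma}

\begin{proof}
Integrate $F^\pm(\tau)/(\tau-t)$ around the half-disc $\{|\tau|\leq r,\ \pm\Re\tau\geq0\}$, and add the two results. The contours may pass through $0$ because $F^\pm$ are bounded. This gives $F^+(t)=\int(\tau-t)^{-1}\,dm(\tau)$, where the complex measure $m$ is defined by
\[
\int f\,dm=\frac1{2\pi i}\oint_{|\tau|=r}F^{\operatorname{sgn}\Re\tau}(\tau)f(\tau)\,d\tau-\frac1{2\pi}\int_{-r}^rJ(iy)f(iy)\,dy.
\]
Put $a_n=\int\tau^{-n-1}\,dm$. Then \eqref{CHcoef} and the dependence on parameters are immediate, and \eqref{CHrem} follows from
\[
\frac1{\tau-t}=\sum_{n<p}\frac{t^n}{\tau^{n+1}}+\frac{t^p}{\tau^p(\tau-t)}.
\]
For \eqref{CHbound} use $|iy-t|\geq|y|$ and
\begin{equation}\label{gammaint}
\int_0^\infty y^{-k-1}e^{-2\pi/y}\,dy=\Gamma(k)/(2\pi)^k\qquad(k>0).
\end{equation}
Finally, $B(\xi)=\int\tau^{-1}e^{\xi/\tau}\,dm(\tau)$ is holomorphic for $|\Im\xi|<2\pi$ and has Taylor coefficients $a_n/n!$. On the support of $m$ we have $\Re(1/\tau)\leq1/r<N$. So Fubini's theorem gives
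\[
N\int_0^\infty e^{-N\xi}B(\xi)\,d\xi=\int\frac{dm(\tau)}{\tau-1/N}=F^+(1/N).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{secproof2}

Regard $t\in\Sigma^\pm$, $w$ and $\ell$ as independent small complex variables. Put
\[
\varepsilon=|t|+|w|+|\ell|,\qquad\gamma_*=\frac{\varsigma|b_d|^{q\delta}}{(a\delta-1)\chi}.
\]
For $|\gamma-\gamma_*|\leq2$ let
\[
s=\delta+w\gamma,\qquad\Delta^\pm=\varsigma we^{-a\ell\gamma}A^\pm(s,t),\qquad E^\pm(\gamma)=\frac{\omega(s)-\Psi_s(\Delta^\pm)}w.
\]
Since $G_sh_s=0$ and $\nu G_s=0$, Lemma \ref{lemtail}(a) gives
\begin{equation}\label{gain}
\|G_s\Delta^\pm\|+\|\Delta^\pm G_s\|\lesssim|wt|.
\end{equation}
In particular $\Delta^\pm$ are admissible. The singularity of $E^\pm$ at $w=0$ is removable, and by \eqref{omegaprime} and Lemma \ref{lemtail}(a),
\[
E^\pm(\gamma)=\chi\,(\gamma-\gamma_*)+O(\varepsilon).
\]
By Rouch\'e's theorem there is $r>0$ such that for $|t|,|w|,|\ell|<2r$ the function $E^\pm$ has exactly one zero $\gamma^\pm(t,w,\ell)$ in $|\gamma-\gamma_*|<2$. This zero is simple, depends holomorphically on $(t,w,\ell)$, and equals $\gamma_*+O(\varepsilon)$. The construction commutes with complex conjugation, so by uniqueness
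\begin{equation}\label{conj}
\gamma^\pm(\bar t,\bar w,\bar\ell)=\overline{\gamma^\pm(t,w,\ell)}.
\end{equation}

Take $t=1/N$, $w=N^{1-a\delta}$, $\ell=w\log N$ and $\gamma=\gamma^+$. Then $s$ is real, and $L_{S,s}+\Delta^+=L_{S_N,s}$ by \eqref{interp}. This operator has a nonzero fixed point by Proposition \ref{propop}(a), and it tends to $L_{S,\delta}$ as $N\to\infty$. By Lemma \ref{lemnondeg}(b), $P(S_N,s)=0$ for large $N$. Thus
\begin{equation}\label{exact}
\delta_{S_N}=\delta+w\,\gamma^+(1/N,w,w\log N),\qquad w=N^{1-a\delta}.
\end{equation}

Now let the variables be independent again, with $t$ imaginary. We have
\[
E^+(\gamma^+)-E^+(\gamma^-)=E^-(\gamma^-)-E^+(\gamma^-),
\]
and Cauchy's inequality gives $\partial_\gamma E^+=\chi+O(\varepsilon)$ for $|\gamma-\gamma_*|\leq1$. By Proposition \ref{propop}(c),
\begin{equation}\label{jump}
(\chi+O(\varepsilon))(\gamma^+-\gamma^-)=\varsigma e^{-a\ell\gamma}\,\psi_s(I-\Delta^+G_s)^{-1}(A^+-A^-)(I-G_s\Delta^-)^{-1}\phi_s,
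\end{equation}
where the right side is evaluated at $\gamma=\gamma^-$. After decreasing $r$ we have $\Re(as)-1\leq a\delta$, so Lemma \ref{lemtail}(b) gives
\[
|\gamma^+-\gamma^-|\lesssim|t|^{-a\delta}e^{-2\pi/|t|}.
\]
Apply Lemma \ref{lemCH} to $F^\pm=\gamma^\pm(\cdot,w,\ell)$ with $\alpha=a\delta$, and call the coefficients $\gamma_n(w,\ell)$. Since $r$ is fixed, $r^{-p}\lesssim\Gamma(p+a\delta)/(2\pi)^p$. Hence
\begin{equation}\label{gevrey}
\Big|\gamma^+(t,w,\ell)-\sum_{n<p}\gamma_n(w,\ell)t^n\Big|\lesssim\Gamma(p+a\delta)\Big(\frac t{2\pi}\Big)^p\qquad(0<t\leq r/2),
\end{equation}
uniformly in $p,w,\ell$. The theorem follows from \eqref{exact}, \eqref{gevrey}, Stirling's formula, and the assertion about Borel sums in Lemma \ref{lemCH}. \qed

\section{Applications to the Gauss system}\label{secgauss}

From now on $u_b(x)=b/(1+bx)$ and $\mathbf b(x)=x$, so that $a=2$ and $h_s=\one$. For $y\in[0,1]$ let $k_y(x)=(1+yx)^{-2s}$. These functions are bounded in $\BB$, uniformly in $y$.

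We first identify $\Pi_1(s)$. The expression
\[
\Pi(s,z)f(x)=\sum_{n\in\Z}(z+x+n)^{-2s}f\Big(\frac1{z+x+n}\Big)
\]
depends on $z$ and $x$ only through $z+x$. Hence $\Pi_1(s)$ has rank at most one:
\begin{equation}\label{rankone}
\Pi_1(s)=\ee\,\beta_s,\qquad\beta_s:=\nu\Pi_1(s)\in\BB^*.
\end{equation}
The Lipschitz summation formula \cite{KR} states that
\[
\sum_{n\in\Z}(z+n)^{-2s}=\frac{(-2\pi i)^{2s}}{\Gamma(2s)}\sum_{k\geq1}k^{2s-1}\ee(kz)\qquad(\Im z>0,\ \Re s>1/2).
\]
Since $\nu\Pi(s,z)k_y=\sum_n(z+y+n)^{-2s}$, it gives
\begin{equation}\label{betak}
\beta_sk_y=\frac{(-2\pi i)^{2s}}{\Gamma(2s)}\ee(y).
\end{equation}

\subsection{The full alphabet}

Let $S=\{1/n:n\geq1\}$ and $L_s=L_{S,s}$. A double prime on a sum means that its first and last terms are halved.

\begin{lemma}\label{lemarith}
For $s$ in a small disc about $1$ the following hold.
\begin{itemize}
\item[(a)] $\omega(s)=\dfrac{\zeta(2s)}{2\zeta(2s-1)}$. If $s>1$, then
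$\displaystyle\psi_sf=\frac1{\zeta(2s-1)}\sum_{n\geq1}n^{-2s}\sideset{}{''}\sum_{0\leq m\leq n}f(m/n)$.
\item[(b)] Let $\tau_s\in\BB^*$ and $f_s\in\BB$ be holomorphic in $s$, with $\tau_sk_y=f_s(y)$ for all $y\in[0,1]$. Then $\tau_s\phi_s=\psi_sf_s$.
\item[(c)] $\psi_s\ee=\dfrac1{\zeta(2s-1)}$ and $\beta_s\phi_s=\dfrac{(-2\pi i)^{2s}}{\Gamma(2s)\zeta(2s-1)}$.
\end{itemize}
\end{lemma}

\begin{proof}
By analytic continuation we may assume that $s>1$ and use Lemma \ref{lemnondeg}(a), with $R=\sum_nL_s^n$. For a word $\mathbf a=(a_1,\ldots,a_n)$ let $x_{\mathbf a}=[0;a_1,\ldots,a_n]$ and $y_{\mathbf a}=[0;a_n,\ldots,a_1]$. These fractions have the same denominator $q_{\mathbf a}$, and for the empty word both are $0/1$. The usual formulas for continuants give
\begin{equation}\label{words}
\nu Rf=\sum_{\mathbf a}q_{\mathbf a}^{-2s}f(x_{\mathbf a}),\qquad R\one=\sum_{\mathbf a}q_{\mathbf a}^{-2s}k_{y_{\mathbf a}}.
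\end{equation}
Each rational in $(0,1)$ occurs twice as $x_{\mathbf a}$, while $0$ and $1$ occur once each. Multiplying by $\zeta(2s)$ removes the condition that the fractions be reduced, so
\[
\zeta(2s)\,\nu Rf=2\sum_{n\geq1}n^{-2s}\sideset{}{''}\sum_{0\leq m\leq n}f(m/n).
\]
Taking $f=\one$ gives $Z(s)=2\zeta(2s-1)/\zeta(2s)$, and (a) follows. Reversing the words in \eqref{words} shows that $\tau_sR\one=\nu Rf_s$, which is (b). For $f=\ee$ the inner sum in (a) equals $1$ if $n=1$ and $0$ otherwise. This gives the first formula in (c), and the second follows from it by (b) and \eqref{betak}.
\end{proof}

Both quantities in (c) vanish at $s=1$. This is the double cancellation mentioned in the introduction.

\subsection{Proof of Theorem \ref{thmleq}}

In Section \ref{secproof2} we now have $\delta=1$, $\varsigma=-1$ and $\gamma_*=-1/\zeta(2)$. For $\lambda\geq0$ put
\[
F^\pm(t)=t\,\gamma^\pm(t,t,\lambda t),\qquad r_\lambda=\frac r{1+\lambda}.
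\]
These functions are holomorphic and $O(r_\lambda)$ on $\Sigma^\pm\cap\{|t|<2r_\lambda\}$. By \eqref{exact} and (P3),
\[
\HD(F_{\leq N})=1+F^+(1/N)\qquad\text{when }\lambda=\log N\text{ and $N$ is large}.
\]
We claim that $J=F^+-F^-$ satisfies
\begin{equation}\label{stokes}
J(iy)=\frac\kappa{4\pi}(iy)^2e^{-2\pi/|y|}\big(1+\vartheta(y)\big),\qquad|\vartheta(y)|\lesssim|y|\Big(\lambda+\log\frac1{|y|}\Big),
\end{equation}
uniformly for $\lambda\geq0$ and $0<|y|\leq r_\lambda$.

By \eqref{conj} it suffices to treat the case where $z=1/t$ lies on the positive imaginary axis. Insert Lemma \ref{lemtail}(b), \eqref{rankone} and \eqref{gain} into \eqref{jump}. With $\gamma=\gamma^-$ and $s=1+t\gamma$, the right side of \eqref{jump} becomes
\[
-e^{-2\lambda t\gamma}z^{2s-1}e^{-2\pi/|t|}\Big[\big(\psi_s\ee+O(|t|^2)\big)\big(\beta_s\phi_s+O(|t|^2)\big)+O(e^{-2\pi/|t|})\Big].
\]
By Lemma \ref{lemarith}(c),
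\[
\psi_s\ee=2t\gamma+O(|t|^2),\qquad\beta_s\phi_s=-8\pi^2t\gamma+O(|t|^2).
\]
Also $z^{2s-1}=t^{-1}(1+O(|t|\log(1/|t|)))$ and $\gamma=-1/\zeta(2)+O((1+\lambda)|t|)$. Dividing by $\chi=\zeta(2)$ and multiplying by $t$ gives \eqref{stokes}, because $16\pi^2/\zeta(2)^3=3456/\pi^4=\kappa/(4\pi)$.

The function $\vartheta$ is uniformly bounded. So Lemma \ref{lemCH} applies with radius $r_\lambda$ and with $M_1\lesssim r_\lambda$, $M_2\lesssim1$, $\alpha=-2$. Call the resulting coefficients $a_n(\lambda)$.

\emph{Parts (i) and (iv).} Fix $\lambda$ and let $t\to0^+$. By \eqref{gevrey} and the uniqueness of asymptotic expansions, $a_n(\lambda)$ is the coefficient of $t^n$ in the formal series $t\sum_k\gamma_k(t,\lambda t)t^k$. So $a_0=0$, and $a_n$ is a polynomial of degree less than $n$. Now take $\lambda=\log N$ and $t=1/N$, so that $t\leq r_\lambda/2$ for large $N$. Then \eqref{CHrem} and \eqref{CHbound} give the estimate in (i) with $a_n$ in place of $P_n$. For fixed $p$ this is an expansion of the form \eqref{old}, and hence $a_n=P_n$. This proves (i), and (iv) follows from Lemma \ref{lemCH}.

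\emph{Part (ii).} Insert \eqref{stokes} into \eqref{CHcoef}. Extending the integral of the main term to all of $\R$ costs $O(r_\lambda^{-n})$, and by \eqref{gammaint} the extended integral contributes
\[
-\frac\kappa{4\pi^2}\Re(i^{1-n})\int_0^\infty y^{1-n}e^{-2\pi/y}\,dy=-\kappa\sin\frac{\pi n}2\cdot\frac{(n-3)!}{(2\pi)^n}.
\]
To bound the contribution of $\vartheta$, use $y\log(1/y)\leq y\log n+1/n$ and \eqref{gammaint} again. The result is $O_\lambda((n-4)!\,(2\pi)^{-n}\log n)$. This also absorbs the terms $O(r_\lambda^{-n})$.

\emph{Part (iii).} Take $\lambda=\log N$ and $t=1/N$. Let $Y$ be a random variable on $(0,\infty)$ with density proportional to $y^{1-p}e^{-2\pi/y}$, so that $2\pi/Y$ has the gamma distribution with mean and variance $p-2$. By \eqref{CHrem}, \eqref{conj} and \eqref{stokes},
\[
R_p(N)=-\kappa\frac{(p-3)!}{(2\pi N)^p}\,\Re\Big(i^{2-p}\,\mathbb E\Big[\frac{1+\vartheta(Y)}{i-t/Y};\ Y\leq r_\lambda\Big]\Big)+O\Big(\frac{(C\log N)^{p-1}}{N^p}\Big).
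\]
Since $p\asymp N$, the last term is $o((p-3)!/(2\pi N)^p)$. By Chebyshev's inequality $t/Y\to\rho$ in probability. Hence $Y\leq r_\lambda$ with probability tending to $1$, and $\vartheta(Y)\to0$ in probability. The integrand is uniformly bounded, so the expectation tends to $1/(i-\rho)$. Finally,
\[
\Re\frac{i^{2-p}}{i-\rho}=\frac{\rho\cos(\pi p/2)+\sin(\pi p/2)}{1+\rho^2},
\]
which is bounded away from $0$ for integer $p$. For $p=\lfloor2\pi N\rfloor$ we have $\rho=1$, this factor has modulus $1/2$, and Stirling's formula gives $(p-3)!/(2\pi N)^{p-2}\sim N^{-1/2}e^{-2\pi N}$. Since $\kappa/(8\pi^2)=1728/\pi^5$, the proof is complete. \qed

\subsection{Proof of Theorem \ref{thmgeq}}

Now let $S=\emptyset$. Then $\omega=1$, $\phi=\one$, $\psi=\nu$ and $G=I-\one\nu$ for all $s$. Write $2s=1+\sigma$, with $\Re\sigma>0$ and $|\sigma|<1$. To include the digit $N$ in the tail, add $tK(s,t)$ to both $A^+$ and $A^-$. This does not affect Lemma \ref{lemtail}, so $A^\pm=\sigma^{-1}\one\nu+A_1^\pm$ with $A_1^\pm=O(|t|)$, uniformly in $\sigma$.

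Let $\lambda$ be large and put $\Delta^\pm=e^{-\sigma\lambda}A^\pm$. By Proposition \ref{propop}(b), the equation $\Psi(\Delta^\pm)=1$ reads
\begin{equation}\label{goodeq}
\sigma e^{\sigma\lambda}=1+\sigma D^\pm,\qquad D^\pm:=\nu A_1^\pm(I-e^{-\sigma\lambda}GA_1^\pm)^{-1}\one=O(|t|).
\end{equation}
Put $W=\sigma_0\lambda$. Then $We^W=\lambda$, so $W\sim\log\lambda$. With $\sigma=\sigma_0+\gamma/\lambda$ and $|\gamma|\leq2$, equation \eqref{goodeq} becomes
\[
(1+\gamma/W)e^\gamma-1=\sigma D^\pm.
\]
Compare with $e^\gamma-1$ by Rouch\'e's theorem. For $|t|<2r$, where $r$ is small and independent of $\lambda$, there is a unique solution $\gamma^\pm(t)$. It is holomorphic, respects complex conjugation, and is $O(\sigma_0|t|)$. Put $F^\pm=\gamma^\pm/\lambda$.

For $\lambda=\log N$, $t=1/N$ and $\sigma=\sigma_0+F^+(t)$, the operator $\Delta^+$ is the transfer operator of the alphabet $\{1/n:n\geq N\}$ at the real parameter $s$. It has a nonzero fixed point, and by \eqref{goodeq} it tends to the projection $\one\nu$ as $N\to\infty$. So for large $N$, Lemma \ref{lemnondeg}(b) and (P3) give
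\[
2\HD(F_{\geq N})-1=\sigma_0+F^+(1/N).
\]

Now let $t=-iy$ with $0<y\leq r$, and subtract the two equations as in \eqref{jump}. Use Proposition \ref{propop}(c), Lemma \ref{lemtail}(b), \eqref{rankone}, and \eqref{betak} for $k_0=\one$. With $\sigma=\sigma_0+F^-(t)$, we obtain
\[
\Big(1+\frac1W+O(y)\Big)(\gamma^+-\gamma^-)=\sigma(D^+-D^-)=\sigma\Big(\frac iy\Big)^\sigma e^{-2\pi/y}\Big(\frac{(-2\pi i)^{1+\sigma}}{\Gamma(1+\sigma)}+O(y)\Big).
\]
Therefore, uniformly in $\lambda$,
\[
J(\mp iy)=\mp2\pi i\,c_\lambda\Big(\frac{2\pi}y\Big)^{\sigma_0}e^{-2\pi/y}\Big(1+O\Big(y\log\frac1y\Big)\Big),\qquad c_\lambda=\frac{\sigma_0^2}{(1+W)\Gamma(1+\sigma_0)}\asymp\frac{\sigma_0}\lambda.
\]
Apply Lemma \ref{lemCH} with $\alpha=\sigma_0$ and $M_1,M_2\lesssim\sigma_0/\lambda\asymp\lambda^{-2}\log\lambda$. We have $a_0=0$, and we set $\sigma_n=a_n$ for $n\geq1$. This gives the stated bound and the Borel sum. The case $p=\lfloor2\pi N\rfloor$ follows from Stirling's formula and $N^{\sigma_0}=1/\sigma_0$. For fixed $\lambda$, \eqref{CHcoef} and \eqref{gammaint} give
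\[
\sigma_n=-2c_\lambda\frac{\Gamma(n+\sigma_0)}{(2\pi)^n}\Big(\cos\frac{\pi n}2+o(1)\Big)\qquad(n\to\infty),
\]
so the series diverges.

It remains to prove rationality. We have
\[
A^+=\sum_{k\geq0}t^kK_k(s)\cdot t\sum_{n\geq0}(1+nt)^{-1-\sigma-k}.
\]
By the Euler--Maclaurin formula, each scalar factor has an asymptotic expansion as $t\to0^+$ whose coefficients lie in $\Q(\sigma)$ and have no poles in $\Re\sigma>0$. The operators $K_k(s)$ and $G$ preserve $\Q[\sigma,x]$. Hence $D^+$ has an asymptotic expansion, locally uniform in $\sigma$, with coefficients in $\Q(\sigma)[e^{-\sigma\lambda}]$ and no constant term. Substitute $\sigma\sim\sum\sigma_nt^n$ into \eqref{goodeq} and use $e^{-\sigma_0\lambda}=\sigma_0$. The coefficient of $t^n$ expresses $\sigma_n(1+\sigma_0\lambda)/\sigma_0$ as a fixed polynomial in $\lambda,\sigma_1,\ldots,\sigma_{n-1}$ whose coefficients are rational functions of $\sigma_0$ over $\Q$. By induction, $\sigma_n=Q_n(\lambda,\sigma_0)$ with $Q_n\in\Q(x,y)$. For example, $D^+=t/2+O(t^2)$ gives $\sigma_1=\sigma_0^2/(2+2\sigma_0\lambda)$. \qed

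\section{Directions for further research}\label{secopen}

Three questions are left open by our arguments.
\begin{itemize}
\item We have not computed $N_0$. Does the Borel sum in Theorem \ref{thmleq}(iv) give the dimension for small values such as $N=5$?
\item In the critical case $a\delta=1$, Theorem \ref{thmA} still applies, but we have carried out the summation only for $F_{\geq N}$. What is the analogue of Theorem \ref{thmgeq} for a nonempty base alphabet?
\item At the sixth order of \eqref{old} one meets the joint moment $\sum_{\mathbf a}q_{\mathbf a}^{-2s}x_{\mathbf a}^2y_{\mathbf a}^2$, which couples a residue with its modular inverse. Can $c_{6,0}$ be expressed through Kloosterman sums?
\end{itemize}

\appendix
\section{Evaluation of coefficients}\label{app}

We prove Theorem \ref{thmclosed}. Let $S$ be the full Gauss alphabet and let $s=\HD(F_{\leq N})$. Then $s=1+O(1/N)$, so $M^{-2s}\asymp N^{-2}$. We drop the subscript $s$. Let $T=L_{\mathcal T_N,s}$. By \eqref{interp} and Lemma \ref{lemtail}(a), $T$ is a multiple of $\one\nu$ plus $O(N^{-2})$, and therefore $TGTGT=O(N^{-6})$. Proposition \ref{propop}(a) with $\Delta=-T$ now gives
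\begin{equation}\label{threeterms}
\omega(s)+\psi T\phi-\psi TGT\phi=O(N^{-6}).
\end{equation}
The first term is given by Lemma \ref{lemarith}(a). We evaluate the other two.

\subsection{The linear term}
Put $X=x-1/2$, $Y=y-1/2$ and $H(M)=\zeta(2s,M+1/2)$. Then
\[
Tk_y(x)=\zeta(2s,N+1+x+y)=H(M+X+Y).
\]
By Lemma \ref{lemarith}(b),
\begin{equation}\label{Tphi}
T\phi(x)=\psi\big[y\mapsto H(M+X+Y)\big].
\end{equation}
Let $m_j=\psi X^j$. In Lemma \ref{lemarith}(a) the inner sum vanishes for odd powers of $X$, and it equals $n/12+1/(6n)$ for $X^2$. By analytic continuation, and since $\psi_1$ is Lebesgue measure,
\[
m_0=1,\qquad m_1=m_3=0,\qquad m_2=\frac1{12}+\frac{\zeta(2s+1)}{6\zeta(2s-1)},\qquad m_4=\frac1{80}+O(1/N).
\]
Within a bounded distance of $M$ we have $H^{(j)}=O(N^{-1-j})$. Taylor's formula thus gives
\[
\psi T\phi=H+m_2H''+\frac{2m_4+6m_2^2}{24}H^{(4)}+O(N^{-6}).
\]
Let $H_0=M^{1-2s}/(2s-1)$. The midpoint form of the Euler--Maclaurin formula gives
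\[
H=H_0-\frac{H_0''}{24}+\frac{7H_0^{(4)}}{5760}+O(N^{-7}),
\]
with corresponding expansions for the derivatives of $H$. The total coefficient of $H_0^{(4)}$ in $\psi T\phi$ is
\[
\frac7{5760}-\frac1{288}+\frac1{360}+O(1/N)=\frac1{1920}+O(1/N).
\]
Since $H_0''=2sM^{-2s-1}$ and $H_0^{(4)}=24M^{-2s-3}+O(N^{-6})$, we obtain
\begin{equation}\label{linear}
\psi T\phi=\frac{M^{1-2s}}{2s-1}+2s\Big(m_2-\frac1{24}\Big)M^{-2s-1}+\frac{M^{-2s-3}}{80}+O(N^{-6}).
\end{equation}

\subsection{The quadratic term}
Let $L_{[1]}f(x)=(1+x)^{-2s}f(1/(1+x))$ be the first branch of $L$. We need two identities:
\begin{equation}\label{Gids}
GX=X+L_{[1]}X,\qquad(Gf)'(0)=\tau f:=f'(0)-f'(1)+s\big(f(0)-f(1)\big).
\end{equation}
Since $X$ is odd under $x\mapsto1-x$,
\[
LL_{[1]}X(x)=\sum_{n\geq1}(n+1+x)^{-2s}X\Big(1-\frac1{n+1+x}\Big)=-(L-L_{[1]})X(x).
\]
So $(I-L)(X+L_{[1]}X)=X$. The function $X+L_{[1]}X$ vanishes at $0$, so applying $G$ and using \eqref{blocks} gives the first identity.

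For the second, use the relation $Lf(x)-Lf(x+1)=L_{[1]}f(x)$, which underlies the three-term equation of \cite{LZ}. It gives $\tau Lf=-f'(1)-sf(1)$, and hence $\tau(I-L)f=f'(0)+sf(0)$. Replace $f$ by $Gf$, and use \eqref{blocks} and $\tau\one=0$.

From \eqref{Gids} we read off
\[
GX=-sx+\tfrac12(2s+1)(s+2)x^2+O(x^3),\qquad G(X^2)=-2x+O(x^2).
\]
By \eqref{Tphi} and $m_1=0$, we have in $\BB$
\[
T\phi=\text{constant}-M^{-2s}X+sM^{-2s-1}X^2+O(N^{-4}).
\]
Since $G\one=0$ and $\nu G=0$, it follows that $GT\phi(x)=f_1x+f_2x^2+O(N^{-2}|x|^3)$, where
\[
f_1=sM^{-2s}\Big(1-\frac2M\Big)+O(N^{-4}),\qquad f_2=-\tfrac12(2s+1)(s+2)M^{-2s}+O(N^{-3}).
\]
Next, $T(x^j)=\zeta(2s+j,M+X)$. Using $m_1=0$ again,
\[
\psi T(x)=\frac{M^{-2s}}{2s}+\frac{M^{-2s-1}}2+O(N^{-4}),\qquad\psi T(x^2)=\frac{M^{-2s-1}}{2s+1}+O(N^{-4}).
\]
The cubic remainder in $GT\phi$ contributes $O(N^{-6})$. Multiplying out,
\begin{equation}\label{quadratic}
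\psi TGT\phi=M^{-4s}\Big(\frac12-\frac1M+\frac s{2M}-\frac{s+2}{2M}\Big)+O(N^{-6})=M^{-4s}\Big(\frac12-\frac2M\Big)+O(N^{-6}).
\end{equation}

\subsection{Conclusion of the proof}
Equations \eqref{threeterms}, \eqref{linear} and \eqref{quadratic} say that $\Phi_N(\HD(F_{\leq N}))=O(N^{-6})$. Now let $s=1+t\gamma$ vary, with $t=1/N$ and $\ell=t\log N$. We have $M^{1-2s}=te^{-2\ell\gamma}(1+3t/2)^{-1-2t\gamma}$. So $N\Phi_N(s)$ is a holomorphic function of $(\gamma,t,\ell)$ for bounded $\gamma$ and small $t,\ell$, and
\[
N\Phi_N(s)=\zeta(2)\gamma+1-2\ell\gamma+t\Big(2\big(\zeta'(2)-\gamma_E\zeta(2)\big)\gamma^2-2\gamma-\frac32\Big)+O\big((|t|+|\ell|)^2\big).
\]
For large $N$, the function $\Phi_N$ therefore changes sign on $[1-1/N,1]$ and has derivative $\zeta(2)+o(1)$ there. This interval contains $\HD(F_{\leq N})$ by \eqref{exact}. Hence $s_N$ exists, is unique, and differs from $\HD(F_{\leq N})$ by $O(N^{-6})$.

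The Taylor coefficients of $N\Phi_N$ in $(t,\ell)$ are polynomials in $\gamma$ over the ring generated over $\Q$ by the constants listed in the theorem. By the implicit function theorem, $N(s_N-1)$ is a convergent power series in $(t,\ell)$ over that ring. Comparison with \eqref{old} shows that its coefficient of $t^{n-1-j}\ell^j$ is $c_{n,j}$ whenever $n\leq5$. The constant term is $-1/\zeta(2)$, and the coefficient of $t$ is
\[
c_{2,0}=\frac3{2\zeta(2)}-\frac2{\zeta(2)^2}\Big(1-\gamma_E+\frac{\zeta'(2)}{\zeta(2)}\Big).
\]
This completes the proof of Theorem \ref{thmclosed}. \qed

\begin{thebibliography}{99}

\bibitem{Balser} W.~Balser, \emph{Formal power series and linear systems of meromorphic ordinary differential equations}, Springer, 2000.

\bibitem{DFSU} T.~Das, L.~Fishman, D.~Simmons and M.~Urba\'nski, \emph{Hausdorff dimensions of perturbations of a conformal iterated function system via thermodynamic formalism}, Selecta Math. (N.S.) \textbf{29} (2023); arXiv:2007.10554.

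\bibitem{DeLeo} R.~De~Leo, \emph{Rigorous computation of norm exponents of real and complex self-projective IFS, with applications to circle packings, continued fractions and the Levitt--Yoccoz gaskets}, arXiv:2611.36932.

\bibitem{FV} P.~Flajolet and B.~Vall\'ee, \emph{Continued fraction algorithms, functional operators, and structure constants}, Theoret. Comput. Sci. \textbf{194} (1998), 1--34.

\bibitem{Good} I.~J.~Good, \emph{The fractional dimensional theory of continued fractions}, Proc. Cambridge Philos. Soc. \textbf{37} (1941), 199--228.

\bibitem{Hensley} D.~Hensley, \emph{Continued fraction Cantor sets, Hausdorff dimension, and functional analysis}, J. Number Theory \textbf{40} (1992), 336--358.

\bibitem{JK} J.~Jaerisch and M.~Kesseb\"ohmer, \emph{The arithmetic-geometric scaling spectrum for continued fractions}, Ark. Mat. \textbf{48} (2010), 335--360.

\bibitem{Jarnik} V.~Jarn\'ik, \emph{Zur metrischen Theorie der diophantischen Approximationen}, Prace Mat.-Fiz. \textbf{36} (1928--29), 91--106.

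\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

\bibitem{KR} M.~Knopp and S.~Robins, \emph{Easy proofs of Riemann's functional equation for $\zeta(s)$ and of Lipschitz summation}, Proc. Amer. Math. Soc. \textbf{129} (2001), 1915--1922.

\bibitem{Kurzweil} J.~Kurzweil, \emph{A contribution to the metric theory of diophantine approximations}, Czechoslovak Math. J. \textbf{1} (1951), 149--178.

\bibitem{LZ} J.~Lewis and D.~Zagier, \emph{Period functions for Maass wave forms. I}, Ann. of Math. \textbf{153} (2001), 191--258.

\bibitem{MU} R.~D.~Mauldin and M.~Urba\'nski, \emph{Graph directed Markov systems}, Cambridge Tracts in Mathematics 148, Cambridge University Press, 2003.

\bibitem{Mayer} D.~Mayer, \emph{On the thermodynamic formalism for the Gauss map}, Comm. Math. Phys. \textbf{130} (1990), 311--333.

\bibitem{PV} M.~Pollicott and P.~Vytnova, \emph{Hausdorff dimension estimates applied to Lagrange and Markov spectra, Zaremba theory, and limit sets of Fuchsian groups}, arXiv:2012.07083.

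\bibitem{SZ} J.~Sj\"ostrand and M.~Zworski, \emph{Elementary linear algebra for advanced spectral problems}, Ann. Inst. Fourier \textbf{57} (2007), 2095--2141.

\bibitem{Soares} L.~Soares, \emph{Hecke triangle groups, transfer operators and Hausdorff dimension}, arXiv:2005.11808.

\bibitem{Tanaka} H.~Tanaka, \emph{Asymptotic solution of Bowen equation for perturbed potentials on shift spaces with countable states}, arXiv:2011.05644.

\end{thebibliography}

\end{document}
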